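# Confidence sets in high-dimensional regression: reduction to the sequence model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear model with $n$ observations, any number $p$ of parameters, and an isotropic random design of bounded kurtosis. On balls of radius $o(n^{-1/4})$, posterior draws have asymptotically the same law as in the Gaussian sequence model, uniformly in the dimension, the prior and the design. The two models therefore have the same attainable risks in every testing problem there, and in every decision problem with a learnable loss, although they need not be equivalent in Le Cam's sense. Over any bounded star-shaped set, their minimax estimation risks agree, constant included, at all rates between $n^{-1/2}$ and $1$. As a consequence, the optimal radius of honest adaptive confidence balls is determined by the sequence model for arbitrary star-shaped models: its order in all cases, and its exact constant on both sides of $n^{-1/4}$.

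*MSC:* Primary 62J05; secondary 62G15, 62B15.
*Keywords:* Adaptive confidence set, asymptotic equivalence, composite testing, exact minimax constant, universality.

## 1. Introduction

Suppose we observe
$$Y_i=X_i^T\theta+\xi_i,\qquad i=1,\dots,n, \tag{1}$$
where $\theta\in\mathbb R^p$, the dimension $p$ is unrestricted, and the $\xi_i$ are independent $N(0,1)$ variables, independent of the $X_i$. We write $\|\cdot\|$ for the Euclidean norm, $B(a,r)$ for its closed balls and $B_0(k)$ for the set of vectors with at most $k$ nonzero entries.

Nickl and van de Geer (2013) asked whether a confidence set can cover every $\theta\in B_0(k_1)$ and still shrink at the estimation rate of a smaller model $B_0(k_0)$. For $p\ge n$ they found that the answer changes at the rate $n^{-1/4}$. Later work treated approximate sparsity [Carpentier (2015)], low rank [Carpentier and Nickl (2015)], other losses [Cai and Guo (2018)] and the associated testing problem [Carpentier and Verzelen (2021)]. Each model required its own calculation and its own design assumptions.

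The answers repeatedly resemble those for the sequence model
$$W_i=\theta+Z_i,\qquad Z_i\sim N(0,I_p),\quad i=1,\dots,n. \tag{2}$$
For sparse vectors the resemblance extends to constants. This was shown for detection by Ingster, Tsybakov and Verzelen (2010) and Arias-Castro, Candès and Plan (2011), under independence or coherence assumptions. For estimation with Gaussian design it was shown by Su and Candès (2016) and Guo et al. (2024). We prove that these are instances of a general reduction of (1) to (2), which needs neither sparsity nor independent coordinates. We call the two experiments $\mathsf R$ and $\mathsf S$.

**Condition 1.** The $X_i$ are i.i.d., $EX_1X_1^T=I_p$, and $E(X_1^Tu)^4\le\kappa\|u\|^4$ for all $u\in\mathbb R^p$.

We fix a nonempty class $\mathcal P$ of design laws satisfying Condition 1, and require every guarantee in $\mathsf R$ to hold for all laws in $\mathcal P$. The class is arbitrary. Our lower bounds thus hold for each single known design, and our upper bounds hold with no knowledge of the design beyond Condition 1. A known covariance $\Sigma$ is covered by whitening, which turns $\|\cdot\|$ into the prediction norm.

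**Condition 2.** The nonempty sets $\Theta_0\subset\Theta_1\subset\mathbb R^p$ are star-shaped: $\lambda\Theta_j\subset\Theta_j$ for $0\le\lambda\le1$. Moreover $\Theta_0\subset B(0,M)$, and $\Theta_1$ contains a point of norm at least $n^{-1/2}$.

A *$(\rho,\alpha)$-ball* for $(\Theta_0,\Theta_1)$ is a possibly randomised statistic $\hat\theta\in\mathbb R^p\cup\{\infty\}$ such that
$$\sup_{\theta\in\Theta_1}P_\theta(\hat\theta\ne\infty,\ \|\hat\theta-\theta\|>\rho)\le\alpha,\qquad \sup_{\theta\in\Theta_0}P_\theta(\hat\theta=\infty)\le\alpha. \tag{3}$$
It represents the confidence set $B(\hat\theta,\rho)$, or $\mathbb R^p$ when $\hat\theta=\infty$. Any confidence ball that is honest over $\Theta_1$ and has radius at most $\rho$ with probability $1-\alpha$ over $\Theta_0$ can be enlarged to this form.

Let $\rho_n(\alpha)$ be the infimum of the $\rho$ for which such a ball exists in $\mathsf R$, and let $s_n(\alpha)$ be the same infimum in $\mathsf S$. Let
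$$e_n^2=\inf_{\hat\theta}\sup_{\theta\in\Theta_0}E_\theta\|\hat\theta-\theta\|^2$$
be the minimax risk in $\mathsf S$. In limits, $\kappa$ and $M$ are fixed, while $p,\Theta_0,\Theta_1$ and $\mathcal P$ may vary with $n$ in any way.

**Theorem 1.** *Assume Conditions 1 and 2, and let $0<\alpha<1/3$.*

*(A) For $n\ge n_0$, with $n_0$ and the implied constants depending only on $\alpha,\kappa,M$,*
$$\rho_n(\alpha)\asymp e_n+\min\{s_n(\alpha),\,n^{-1/4}\}.$$

*(B) If $s_n(\alpha)=o(n^{-1/4})$, then for every $\varepsilon>0$ and all large $n$,*
$$\rho_n(\alpha+\varepsilon)\le(1+\varepsilon)s_n(\alpha),\qquad s_n(\alpha+\varepsilon)\le(1+\varepsilon)\rho_n(\alpha).$$

*(C) If $e_n\to0$ and $n^{1/4}e_n\to\infty$, then $\rho_n(\alpha)/e_n\to1$.*

The threshold $n^{-1/4}$ is therefore a property of the regression experiment itself. Below it, regression offers exactly the confidence statements that the sequence model offers. Above it, honesty over any larger model has no first-order cost. For sparse vectors we obtain the following.

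**Corollary 1.** *Assume Condition 1 and $0<\alpha<1/3$. Let $\Theta_0=B_0(k_0)\cap B(0,M)$ and $\Theta_1=B_0(k_1)$, where $1\le k_0\le k_1\le p$ and $k_0\log(ep/k_0)=o(n)$. Then*
$$\rho_n(\alpha)^2\asymp\frac{k_0\log(ep/k_0)}n+\min\Big\{\frac1{\sqrt n},\ \frac{k_1\log(1+\sqrt p/k_1)}n\Big\}.$$
*If also $k_0=o(p)$ and $k_0\log(p/k_0)/\sqrt n\to\infty$, then $\rho_n(\alpha)^2\sim2k_0\log(p/k_0)/n$.*

The usual route to such a reduction is Le Cam equivalence. For random designs this has been established under smoothness assumptions that limit the effective dimension; see Brown et al. (2002), Meister (2011) and Reiß (2008). We show that under Condition 1 it can fail even on balls of radius $2n^{-1/2}$. We replace it by a comparison of finitely many posterior draws, which holds in every dimension and is strong enough for tests and confidence balls.

Several ideas in the proofs are borrowed.

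- Exchanging observations one at a time is Lindeberg's method. It was applied to Gibbs measures by Carmona and Hu (2006), in a general form by Chatterjee (2006), and to regression with independent design entries by Korada and Montanari (2011).
- Averaging posterior means over time follows Yang and Barron (1999). The competitive optimality of Bayes mixtures is due to Barron (1985).
- The residual test is the one used by Nickl and van de Geer (2013).
- General links between confidence sets and tests appear in Robins and van der Vaart (2006) and Carpentier et al. (2018).

Our results are reductions, so $e_n$ and $s_n$ still have to be computed in (2). For general constraints there, see Neykov (2023), Jia and Polyanskiy (2025) and Abdalla, Paouris and Vershynin (2026). We assume that the noise level and the design covariance are known. We make no claim about computation, or about the constant of $\rho_n$ when $\rho_n\asymp n^{-1/4}$.

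## 2. Main results

In summary, on a ball of radius $r$ one observation from $\mathsf R$ and one from $\mathsf S$ change the posterior in the same way, up to an error of order $r^4$. The total error $nr^4$ is negligible for tests when $r=o(n^{-1/4})$. For estimation it need only be small compared with the total information $nr^2$.

### 2.1. Tests and decisions below $n^{-1/4}$

Let $T$ be a finite family of points of $\mathbb R^p$, with repetitions allowed, and let $\pi$ be a prior on $T$. The posterior in $\mathsf R$ is proportional to $\pi(\theta)\exp\{-\frac12\sum_i(Y_i-X_i^T\theta)^2\}$, so it does not involve the design law. Let $Q^{\mathsf R}_{\pi,\theta_0}$ be the joint law of $m$ conditionally independent posterior draws when the data are generated from $\theta_0$. Define $Q^{\mathsf S}_{\pi,\theta_0}$ in the same way.

**Theorem 2.** *Assume Condition 1. If $T$ and $\theta_0$ lie in a ball of radius $r$, then*
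$$\|Q^{\mathsf R}_{\pi,\theta_0}-Q^{\mathsf S}_{\pi,\theta_0}\|_{TV}\le C_m\kappa nr^4,$$
*where $C_m$ depends only on $m$.*

No normal approximation of the posterior is involved. The prior may be supported on sparse vectors or on any other set.

Call a loss $\ell:T\times\mathcal A\to[0,1]$ *$(m,\varepsilon)$-learnable* if there is a map $d:T^m\to\mathcal A$ such that, for every law $\mu$ on $T$ and i.i.d. draws $\theta^1,\dots,\theta^m$ from $\mu$,
$$E\int\ell\big(\theta,d(\theta^1,\dots,\theta^m)\big)\,\mu(d\theta)\le\inf_{b\in\mathcal A}\int\ell(\theta,b)\,\mu(d\theta)+\varepsilon.$$
By empirical risk minimisation, every loss with finitely many actions is learnable with $m=\lceil2\varepsilon^{-2}\log(2|\mathcal A|)\rceil$.

**Theorem 3.** *Assume Condition 1. Let $T$ lie in a ball of radius $r$, and let $\ell$ be $(m,\varepsilon)$-learnable. For every decision rule in one of the experiments $\mathsf R,\mathsf S$, there is a rule in the other whose risk is larger by at most $2\varepsilon+2C_m\kappa nr^4$ at every $\theta\in T$.*

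The bound does not depend on the size of $T$. By discretisation, any two hypotheses inside a ball of radius $o(n^{-1/4})$, however composite, have asymptotically the same attainable error probabilities in $\mathsf R$ and in $\mathsf S$. For example, consider signals with $k=p^{1-\beta}$ equal entries of order $\sqrt{(\log p)/n}$, where $1/2<\beta<1$. The sharp detection boundary of Ingster (1997) and Donoho and Jin (2004) then holds under Condition 1 whenever $k\log p=o(\sqrt n)$.

The radius cannot be enlarged. If $nr^4\to\infty$, Lemma 5 below distinguishes $\theta=0$ from $\|\theta\|=r$ in $\mathsf R$, which is impossible in $\mathsf S$ when $nr^2=o(\sqrt p)$ [Baraud (2002)]. Nor can the restriction on the loss be dropped.

**Proposition 1.** *Let $p/(n\log p)\to\infty$. There are a design satisfying Condition 1 with $\kappa=3$, a prior on $B(0,2n^{-1/2})$ and a $0$–$1$ loss such that the Bayes risk tends to $1/2$ in $\mathsf S$ and is eventually below $1/4$ in $\mathsf R$.*

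### 2.2. Estimation at all vanishing rates

**Theorem 4.** *Assume Condition 1. Let $\Theta_0\subset B(0,M)$ be star-shaped, and suppose that $e_n\to0$ and $ne_n^2\to\infty$. The following statements hold in $\mathsf R$.*

*(A) Lower bound. For every $\varepsilon>0$ and every sequence of design laws,*
$$\inf_{\hat\theta}\sup_{\theta\in\Theta_0}P_\theta\big(\|\hat\theta-\theta\|>(1-\varepsilon)e_n\big)\to1.$$

*(B) Upper bound. There are estimators such that, uniformly over $\Theta_0$ and $\mathcal P$, one has $E_\theta\|\hat\theta-\theta\|^2\le(1+o(1))e_n^2$, and $P_\theta(\|\hat\theta-\theta\|>(1+\varepsilon)e_n)\to0$ for every $\varepsilon>0$.*

In particular, the minimax risk in regression is $(1+o(1))e_n^2$. Exact constants in the sequence model, such as those of Pinsker (1980) for ellipsoids and of Donoho and Johnstone (1994) for $\ell^q$-balls, thus hold for all designs of bounded kurtosis in this range of rates.

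## 3. Proofs

Theorems 2 and 3 are proved in Section 3.1, Theorem 4 in Section 3.2 and Theorem 1 in Section 3.3. Lemmas are stated where they are first needed and proved in Section 3.4. We say that an estimator has *radius $\rho$ and confidence $\gamma$* on $A$ if $P_\theta(\|\hat\theta-\theta\|\le\rho)\ge\gamma$ for all $\theta\in A$. Two elementary facts are used throughout.

*Scaling.* An observation of *precision* $t$ in $\mathsf S$ is a draw from $N(\theta,I_p/t)$. It can be generated from $\lceil t\rceil$ observations, and split into independent observations whose precisions sum to $t$. Multiplying an observation of precision $\lambda^2t$ by $\lambda$ gives an observation of $\lambda\theta$ with precision $t$. Hence, for star-shaped sets and $0<\lambda\le1$, a procedure in $\mathsf S$ with precision $t$ and error $\rho$ yields one with precision $\lambda^2t$ and error $\rho/\lambda$. If the first is valid on the part of the model in $B(\lambda a,r)$, the second is valid on the part in $B(a,r/\lambda)$.

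*Discretisation.* In both experiments the Kullback–Leibler divergence between $P_\theta$ and $P_{\theta'}$ is $n\|\theta-\theta'\|^2/2$, so
$$\|P_\theta-P_{\theta'}\|_{TV}\le\sqrt n\,\|\theta-\theta'\|/2. \tag{4}$$
A bounded parameter set can therefore be replaced by a finite net, with an arbitrarily small increase in radii and error probabilities. We also round intermediate outputs to a fine countable grid, so that later stages depend on them measurably.

### 3.1. Proof of Theorems 2 and 3

For a law $\mu$ on $T$, let $\langle\cdot\rangle$ denote the average over independent draws $\theta^1,\theta^2,\dots$ from $\mu$. Let $G$ be a centred Gaussian process on $T$ with covariance $\Gamma$. Put
$$v(\theta)=\Gamma(\theta,\theta),\qquad L=e^{G-v/2},\qquad U=\langle L\rangle,\qquad q=\langle v^2\rangle,$$
and let $\langle\cdot\rangle_L$ denote the average over independent draws from $L\mu/U$.

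**Lemma 1.** *(a) For each $f:T^m\to[-1,1]$ there is a linear functional $\Psi$, depending only on $f$ and $\mu$, such that*
$$\big|E\langle f\rangle_L-\langle f\rangle-\Psi(\Gamma)\big|\le C_mq.$$
*(b) We have $|E\log U+\frac12\langle\Gamma(\theta^1,\theta^2)\rangle|\le C(q^{3/4}+q)$ and $E(\log U)^2\le C(q^{1/2}+q)$.*

Fix $\theta_0$ and write $u=\theta-\theta_0$ and $u'=\theta'-\theta_0$. Under $P_{\theta_0}$, the likelihood ratio of $\theta$ to $\theta_0$ for one observation has the form $L$ above.

- In $\mathsf S$, we have $G(\theta)=Z^Tu$, with covariance $\Gamma^{\mathsf S}(\theta,\theta')=u^Tu'$.
- In $\mathsf R$, conditionally on $X$, we have $G(\theta)=\xi X^Tu$, with covariance $\Gamma^X(\theta,\theta')=(X^Tu)(X^Tu')$.

Condition 1 gives $E\Gamma^X=\Gamma^{\mathsf S}$. It also gives $Eq\le16\kappa r^4$ in both experiments, since $\kappa\ge1$.

*Proof of Theorem 2.* For $0\le j\le n$, consider the hybrid experiment with $j$ observations from $\mathsf R$ and $n-j$ from $\mathsf S$. Two consecutive hybrids share $n-1$ observations. Let $\mu$ be the posterior given these; under $P_{\theta_0}$ it is independent of the remaining observation.

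Apply Lemma 1(a) conditionally on $\mu$, and in $\mathsf R$ also on $X$. By linearity, $E[\Psi(\Gamma^X)\mid\mu]=\Psi(\Gamma^{\mathsf S})$. The expectations of $f(\theta^1,\dots,\theta^m)$ in the two hybrids therefore differ by at most $32C_m\kappa r^4$. Sum over $j$, take the supremum over $f$ and rename the constant. ∎

*Proof of Theorem 3.* Put $\eta=C_m\kappa nr^4$, and let $b(\theta)$ be the risk of the given rule. If that rule is in $\mathsf R$, fix any one design law in $\mathcal P$. For a prior $\pi$, let $\delta_\pi$ be the rule that applies $d$ to $m$ posterior draws. It is defined in both experiments. Write $b_\pi$ for its risk function in $\mathsf S$.

By learnability, applied to the posterior, the Bayes risk of $\delta_\pi$ in the first experiment is at most $\int b\,d\pi+\varepsilon$. Theorem 2 then gives
$$\int(b_\pi-b)\,d\pi\le\varepsilon+\eta\qquad\text{for every }\pi.$$
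Apply the minimax theorem to the convex hull of the vectors $b_\pi-b\in\mathbb R^T$. It provides a finite mixture of the rules $\delta_\pi$ whose risk in $\mathsf S$ is at most $b+2\varepsilon+\eta$ at every $\theta$. By Theorem 2 again, the same mixture has risk at most $b+2\varepsilon+2\eta$ in $\mathsf R$, for every design law. ∎

### 3.2. Proof of Theorem 4

**Lemma 2.** *For $\varepsilon,\gamma\in(0,1)$ there is $c=c(\varepsilon,\gamma,\kappa)\in(0,1]$ with the following property. Let $A\subset B(a,r)$, where $r\le c$ and $nr^2\ge1/c$. Suppose that in one of the experiments, for some design law, an estimator based on $n$ observations has radius $\rho$ and confidence $\gamma$ on $A$. Then each experiment has an estimator based on at most $(1+\varepsilon)n$ observations with radius $(\rho^2+\varepsilon r^2)^{1/2}$ and confidence $1-\varepsilon$ on $A$.*

**Lemma 3.** *Let $\Theta_0\subset B(0,M)$ be star-shaped. There is $C_0=C_0(\kappa,M)\ge1$ with the following property. Suppose that in one of the experiments an estimator based on $n$ observations has radius $h\ge n^{-1/2}$ and confidence $1/3$ on $\Theta_0$. Then, for every $r\in[C_0h,1]$, each experiment has an estimator based on at most $C_0nh^2/r^2$ observations with $\sup_{\Theta_0}E_\theta\|\hat\theta-\theta\|^4\le r^4$.*

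We first prove the following claim.

> Fix $\varepsilon,\gamma\in(0,1)$ and let $n$ be large. Suppose that in one experiment an estimator based on $n'\in[n/2,n]$ observations has radius $\rho$ and confidence $\gamma$ on $\Theta_0$. Then each experiment has an estimator based on at most $n'+\varepsilon n$ observations whose squared error, uniformly on $\Theta_0$, has mean at most $\rho^2+\varepsilon e_n^2$ and exceeds this value with probability at most $\varepsilon$.

By Markov's inequality, Lemma 3 applies with $h=2e_n$. With at most $\varepsilon n/2$ observations we obtain an estimator $a$ such that $E\|a-\theta\|^4\le(K_1e_n)^4$, where $K_1$ does not depend on $n$.

Put $r=Ke_n$, so that $r\to0$ and $n'r^2\to\infty$. On fresh observations, apply Lemma 2 to $\Theta_0\cap B(a,r)$ with a tolerance $\varepsilon'\le\varepsilon/2$, and project the output $\hat\theta$ onto $B(a,r)$. Then
$$P\big(\|\hat\theta-\theta\|^2>\rho^2+\varepsilon'K^2e_n^2\big)\le\varepsilon'+(K_1/K)^4$$
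and
$$E\|\hat\theta-\theta\|^2\le\rho^2+5\varepsilon'r^2+4E\|a-\theta\|^21\{\|a-\theta\|>r\}\le\rho^2+\big(5\varepsilon'K^2+4K_1^4/K^2\big)e_n^2.$$
Choosing $K$ large and then $\varepsilon'$ small proves the claim.

For part (A), suppose that along a subsequence some estimator in $\mathsf R$ has radius $(1-\eta)e_n$ and confidence $\gamma$, for fixed $\eta,\gamma>0$. The claim in $\mathsf S$, followed by scaling back to precision $n$, gives
$$e_n^2\le(1+\varepsilon)\{(1-\eta)^2+\varepsilon\}e_n^2.$$
This is false for small $\varepsilon$.

For part (B), take $\varepsilon$ small and $n'=\lfloor(1-2\varepsilon)n\rfloor$. By scaling, $\mathsf S$ has an estimator based on $n'$ observations with risk at most $(1+3\varepsilon)e_n^2$. By Markov's inequality it has squared radius $(1+4\varepsilon)e_n^2$ and confidence $\varepsilon/2$. The claim now gives an estimator in $\mathsf R$, based on at most $(1-\varepsilon)n$ observations, with
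$$E_\theta\|\hat\theta-\theta\|^2\le(1+5\varepsilon)e_n^2,\qquad P_\theta\big(\|\hat\theta-\theta\|^2>(1+5\varepsilon)e_n^2\big)\le\varepsilon. \tag{5}$$
Let $\varepsilon\to0$ sufficiently slowly. ∎

### 3.3. Proof of Theorem 1

A ball is *local to $B(a,r)$* if it satisfies (3) for the pair $\Theta_0\cap B(a,r)$, $\Theta_1\cap B(a,r)$.

**Lemma 4.** *Let $\varepsilon\in(0,1)$ and $r\le K\rho$. If one experiment has a $(\rho,\alpha)$-ball local to $B(a,r)$ based on $n$ observations, then the other has such a ball with parameters $((1+\varepsilon)\rho,\ \alpha+\varepsilon+C\kappa nr^4)$. Here $C=C(\varepsilon,K)$.*

**Lemma 5.** *Let $a\in\mathbb R^p$, $s>0$ and $\eta\in(0,1]$. In $\mathsf R$, there is a test of $\|\theta-a\|\le s$ against $\|\theta-a\|^2\ge(1+\eta)s^2$, based on $N$ observations, with both errors at most $512\kappa/\{N\eta^2\min(s,1)^4\}$.*

**Lemma 6.** *Assume Condition 2, and let $\alpha<1/3$ and $\varepsilon\in(0,1)$. There are $C_1,c_1>0$, depending only on $\alpha,\varepsilon,\kappa,M$, with the following property. Suppose that one experiment has an $(h,\alpha)$-ball based on $n$ observations, where $n^{-1/2}\le h\le c_1n^{-1/4}$. Then, for every $r\in[C_1h,n^{-1/4}]$, each experiment has an $(r,\varepsilon)$-ball based on at most $\varepsilon n+C_1nh^2/r^2$ observations.*

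#### 3.3.1. Proof of Theorem 1(A)

Abbreviate $\rho_n=\rho_n(\alpha)$ and $s_n=s_n(\alpha)$. By Condition 2, we have $0\in\Theta_0$, and $\Theta_1$ contains a point $\theta$ with $\|\theta\|=(1-3\alpha)n^{-1/2}$. For a $(\rho,\alpha)$-ball with $2\rho<\|\theta\|$, the event $\{\hat\theta\ne\infty,\|\hat\theta\|\le\rho\}$ has probability at least $1-2\alpha$ under $P_0$ and at most $\alpha$ under $P_\theta$. This contradicts (4), so $\rho_n,s_n\gtrsim n^{-1/2}$.

*Lower bound.* Put $h=\max(2\rho_n,n^{-1/2})\asymp\rho_n$. The centre of an $(h,\alpha)$-ball is an estimator with radius $h$ and confidence $1-2\alpha>1/3$ on $\Theta_0$. If $C_0h\le1$, Lemma 3 with $r=C_0h$ gives $e_n\le C_0h$. Otherwise $e_n\le M\le MC_0h$. Hence $e_n\lesssim\rho_n$, and in the same way $e_n\lesssim s_n$.

If $h$ is at most a sufficiently small multiple of $n^{-1/4}$, apply Lemma 6 with $\varepsilon=\alpha$ and $r$ a large multiple of $h$. This gives $s_n\lesssim h$. In either case, $\min(s_n,n^{-1/4})\lesssim\rho_n$.

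*Upper bound.* Interchanging the experiments in the last step shows that $\rho_n\lesssim s_n$ whenever $s_n$ is at most a small multiple of $n^{-1/4}$. It remains to prove that $\rho_n\lesssim e_n+n^{-1/4}$.

Put $h=2e_n+n^{-1/2}$. By Markov's inequality and Lemma 3, $\mathsf R$ has an estimator $a$ based on at most $n/2$ observations with $E\|a-\theta\|^4\le(Ch)^4$ on $\Theta_0$. If $h$ is not small, the choice $a=0$ has this property. Apply Lemma 5 to the remaining observations, with $\eta=1$ and $s=K(h+n^{-1/4})$. Report $a$ if the test accepts, and $\infty$ otherwise. For large $K$ and $n$ this is a $(2s,\alpha)$-ball. ∎

#### 3.3.2. Proof of Theorem 1(B)

The previous proof shows that $\rho_n\asymp s_n\gtrsim n^{-1/2}$. Fix a small $\varepsilon$, put $h=\max(2s_n,n^{-1/2})$, and let $r=Kh$ with $K$ a large constant. By Lemma 6, each experiment has an $(r,\varepsilon)$-ball based on at most $2\varepsilon n$ observations. We use it as a first stage. If it returns $\infty$, so do we. If it returns $a$, we run a ball local to $B(a,r)$ on fresh observations. The first stage adds at most $2\varepsilon$ to each error in (3). Note that $nr^4\to0$, and that $r/s_n$ and $r/\rho_n$ are bounded.

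By scaling, $\mathsf S$ has a $((1+O(\varepsilon))s_n,\alpha)$-ball based on $\lfloor(1-2\varepsilon)n\rfloor$ observations. Lemma 4 transfers it to $\mathsf R$, locally to every $B(a,r)$. Combining the two stages gives
$$\rho_n(\alpha+O(\varepsilon))\le(1+O(\varepsilon))s_n.$$

Conversely, Lemma 4 transfers a $((1+\varepsilon)\rho_n,\alpha)$-ball from $\mathsf R$ to $\mathsf S$, locally to every $B(a,r)$. The two stages together have precision at most $(1+2\varepsilon)n$. Scaling back to precision $n$ gives
$$s_n(\alpha+O(\varepsilon))\le(1+O(\varepsilon))\rho_n.$$
Since $\varepsilon$ is arbitrary, both assertions follow. ∎

#### 3.3.3. Proof of Theorem 1(C)

The centre of a $(\rho,\alpha)$-ball has radius $\rho$ and confidence $1-2\alpha$ on $\Theta_0$. Theorem 4(A) therefore gives $\liminf\rho_n/e_n\ge1$.

For the upper bound, take $\varepsilon<\alpha$ small and let $a$ be the estimator in (5). Apply Lemma 5 to the remaining observations, of which there are at least $\varepsilon n$, with $s^2=(1+5\varepsilon)e_n^2$ and $\eta=\varepsilon$. Its errors tend to zero because $ne_n^4\to\infty$. Reporting $a$ when the test accepts gives a $(\sqrt{1+\varepsilon}\,s,\alpha)$-ball for large $n$. Let $\varepsilon\to0$. ∎

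### 3.4. Remaining proofs

#### 3.4.1. Proof of Lemma 1

*The case $v\le1$.* We have $E|L-1|^j\le C_jv^{j/2}$. By Jensen's inequality,
$$E|U-1|^j\le C_j\langle v^{j/2}\rangle\quad(j\ge2), \tag{6}$$
and this is at most $C_jq$ for $j\ge4$.

Let $P(x)=\sum_{j=0}^3c_jx^j$ be the cubic Taylor polynomial of $x^{-m}$ at $x=1$, so that $\sum_jc_j=1$. The polynomial $1-x^mP(x)$ has degree $m+3$ and vanishes to fourth order at $1$. Put $F=\langle f\prod_{i\le m}L(\theta^i)\rangle$. Then $\langle f\rangle_L=F/U^m$ and $|F|\le U^m$. Hence
$$E|\langle f\rangle_L-FP(U)|\le E|1-U^mP(U)|\le C_mq.$$
For $0\le j\le3$, Gaussian integration gives
$$E[FU^j]=\Big\langle f\exp\sum_{i<k\le m+j}\Gamma(\theta^i,\theta^k)\Big\rangle=\langle f\rangle+\Big\langle f\sum_{i<k\le m+j}\Gamma(\theta^i,\theta^k)\Big\rangle+O_m(q),$$
because $|\Gamma|\le1$ and $\langle\Gamma(\theta^1,\theta^2)^2\rangle\le\langle v\rangle^2\le q$. This proves (a) with
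$$\Psi(\Gamma)=\sum_{j=0}^3c_j\Big\langle f\sum_{i<k\le m+j}\Gamma(\theta^i,\theta^k)\Big\rangle.$$

For the first bound in (b), note that
$$\langle G\rangle-\langle v\rangle/2\le\log U\le U-1. \tag{7}$$
Together with (6), this gives $E|\log U|^3+E|U-1|^3\le Cq^{3/4}$. For all $x>0$,
$$\big|\log x-(x-1)+\tfrac12(x-1)^2\big|\le C(|x-1|^3+|\log x|^3).$$
Since $EU=1$ and $E(U-1)^2=\langle\Gamma(\theta^1,\theta^2)\rangle+O(q)$, the bound follows.

*The general case.* Let tildes refer to the process $\tilde G=G1\{v\le1\}$. Then
$$E\langle|L-\tilde L|\rangle\le2\mu(v>1)\le2q,\qquad P(\tilde U<3/4)\le Cq, \tag{8}$$
where the second bound uses (6) with $j=4$. Also,
$$\langle|\Gamma-\tilde\Gamma|(\theta^1,\theta^2)\rangle\le2\langle v^{3/2}\rangle\langle v^{1/2}\rangle\le2q. \tag{9}$$
The $L^1$-distance between $L\mu/U$ and $\tilde L\mu/\tilde U$ is at most $\min\{2,\,2\langle|L-\tilde L|\rangle/\tilde U\}$. By (8), $E|\langle f\rangle_L-\langle f\rangle_{\tilde L}|\le C_mq$. By (9), $|\Psi(\Gamma)-\Psi(\tilde\Gamma)|\le C_mq$. This proves (a).

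Put $V=\langle L1\{v>1\}\rangle$, so that $EV\le q$ and $U\le\tilde U+V$. Then
$$(\log U)_+\le|\tilde U-1|+\log(1+V)\le|\tilde U-1|+\sqrt V.$$
With (6) and the left inequality in (7), which holds for all $v$, we obtain $E(\log U)^2\le C(q^{1/2}+q)$. The same bound holds for $\tilde U$.

On the event $\{U,\tilde U\ge1/2\}$ we have $|\log U-\log\tilde U|\le2|U-\tilde U|$. By (8), its complement has probability at most $Cq$. The Cauchy–Schwarz inequality now gives $E|\log U-\log\tilde U|\le C(q^{3/4}+q)$. With (9), this completes the proof of (b). ∎

#### 3.4.2. Proof of Lemma 2

By discretisation we may take $A$ finite. We may also assume that the given estimator, call it $b$, takes values in $B(a,r)$. Put $N=\lfloor\varepsilon n\rfloor$, which is at least $\varepsilon n/2$ when $c$ is small.

Fix a prior $\pi$ on $A$ and a true value $\theta_0\in A$. In either experiment, let $L_i(\theta)$ be the likelihood ratio of $\theta$ to $\theta_0$ for observation $i$, and let $\bar\theta_j$ be the posterior mean after $j$ observations. Define
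$$\Lambda_j=-\log\int\prod_{i\le j}L_i\,d\pi,\qquad D=\frac2N(\Lambda_{n+N}-\Lambda_n).$$
Let $c_\pi(\theta_0)$ be the expectation of $D$ in $\mathsf S$. Put
$$\delta=C\kappa\varepsilon^{-1}\{r+(nr^2)^{-1/2}\}$$
for a sufficiently large universal $C$. We can make $\delta$ as small as we wish by the choice of $c$.

*Step 1: the loss of the averaged posterior mean.* Adding one observation to data with posterior $\mu$ increases $\Lambda$ by $-\log U$. By Lemma 1(b), in both experiments and conditionally on $\mu$,
$$E(-\log U)=\tfrac12\|\langle\theta\rangle-\theta_0\|^2+O(\kappa r^3),\qquad E(\log U)^2\le C\kappa r^2. \tag{10}$$
The hybrid argument of Section 3.1 shows that the means of $\Lambda_j$ in the two experiments differ by at most $C\kappa jr^3$. The Efron–Stein inequality, comparing $\Lambda_j$ with its leave-one-out versions, gives $\operatorname{Var}\Lambda_j\le C\kappa jr^2$. Hence, in both experiments,
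$$E_{\theta_0}|D-c_\pi(\theta_0)|\le\delta r^2. \tag{11}$$
Applying (10) to successive observations and using the orthogonality of martingale differences, we also get
$$E_{\theta_0}\Big|D-\frac1N\sum_{j=n}^{n+N-1}\|\bar\theta_j-\theta_0\|^2\Big|\le\delta r^2. \tag{12}$$

Let $\hat\theta_\pi=N^{-1}\sum_{j=n}^{n+N-1}\bar\theta_j$, and let $H_\pi=\{\theta\in A:c_\pi(\theta)>\rho^2+\varepsilon r^2/2\}$. By convexity, (11) and (12), in both experiments
$$P_{\theta_0}\big(\|\hat\theta_\pi-\theta_0\|^2>\rho^2+\varepsilon r^2\big)\le4\delta/\varepsilon\qquad\text{for }\theta_0\notin H_\pi. \tag{13}$$

*Step 2: the set $H_\pi$ has small prior mass.* Work in the experiment in which $b$ is given, and let $b$ use the first $n$ observations. Put
$$D_b=-\frac2N\sum_{i=n+1}^{n+N}\log L_i(b).$$
Given $b$, this is an average of $N$ i.i.d. variables with mean $\|b-\theta_0\|^2$ and variance at most $C\kappa r^2$. So
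$$E_{\theta_0}\big|D_b-\|b-\theta_0\|^2\big|\le\delta r^2. \tag{14}$$

The variable $\exp\{N(D-D_b)/2\}$ is the density of the last $N$ observations under the parameter $b$, divided by their Bayes predictive density given the first $n$. When $\theta_0\sim\pi$ it therefore has mean one. Since $x_+\le e^x$, we obtain $E(D-D_b)_+\le2/N\le\delta r^2$. With (11) and (14),
$$E\big(c_\pi(\theta_0)-\|b-\theta_0\|^2\big)_+\le3\delta r^2.$$
The left side is at least $\gamma\,\pi(H_\pi)\,\varepsilon r^2/2$. Hence $\pi(H_\pi)\le6\delta/(\gamma\varepsilon)$ for every prior $\pi$.

*Step 3: uniformity in $\theta_0$.* Apply the minimax theorem to the convex hull of the vectors $1_{H_\pi}\in\mathbb R^A$. It gives a random prior $\Pi$, taking finitely many values, such that $P(\theta_0\in H_\Pi)\le7\delta/(\gamma\varepsilon)$ for every $\theta_0\in A$. Draw $\Pi$ independently of the data. By (13), the estimator $\hat\theta_\Pi$ fails with probability at most $11\delta/(\gamma\varepsilon)$, in both experiments and for every design law. This is below $\varepsilon$ when $c$ is small. ∎

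#### 3.4.3. Proof of Lemmas 4 and 5

*Proof of Lemma 4.* Translate so that $a=0$. Let $T$ be the disjoint union of fine finite nets $T_1$ of $\Theta_1\cap B(0,r)$ and $T_0$ of $\Theta_0\cap B(0,r)$. Take $\mathcal A=B(0,r)\cup\{\infty\}$. Let $\psi$ equal $0$ on $[0,\rho^2]$, equal $1$ on $[(1+\varepsilon)\rho^2,\infty)$, and be linear in between. Define
$$\ell(\theta,b)=\psi(\|\theta-b\|^2)1\{b\ne\infty\}\quad\text{on }T_1,\qquad \ell(\theta,b)=1\{b=\infty\}\quad\text{on }T_0.$$
After projection onto $B(0,r)$, the given ball has risk at most $\alpha$ on $T$.

For independent signs $\sigma_i$ and points $\theta^i\in B(0,r)$, expanding the square gives
$$E\sup_{\|b\|\le r}\Big|\frac1m\sum_{i\le m}\sigma_i\|\theta^i-b\|^2\Big|\le\frac{4r^2}{\sqrt m}.$$
The Lipschitz constant of $\psi$ is at most $K^2/(\varepsilon r^2)$. By symmetrisation and contraction [Boucheron, Lugosi and Massart (2013), Chapter 11], the expected uniform deviation between empirical and true losses is at most $C(1+K^2/\varepsilon)/\sqrt m$.

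Empirical risk minimisation thus shows that $\ell$ is $(m,\varepsilon/4)$-learnable for some $m=m(\varepsilon,K)$. Theorem 3 gives a $(\sqrt{1+\varepsilon}\,\rho,\ \alpha+\varepsilon/2+C\kappa nr^4)$-ball for the nets, and (4) extends it to the full sets. ∎

*Proof of Lemma 5.* Put $d=\|\theta-a\|$. The statistic $N^{-1}\sum_{i\le N}(Y_i-X_i^Ta)^2-1$ has mean $d^2$ and variance at most $8(3+\kappa d^4)/N$. Accept if it is at most $(1+\eta/2)s^2$. Under either hypothesis, the distance from the mean to this threshold is at least $\eta\max(d,s)^2/4$. Apply Chebyshev's inequality. ∎

#### 3.4.4. Successive localisation, and proof of Lemmas 3 and 6

**Lemma 7.** *Let $\alpha<1/3$, $\varepsilon\in(0,1)$ and $R>0$. Suppose that, in a given experiment, for each $j=1,\dots,J$ and each centre $a$ there is a $(2^jR/6,\alpha)$-ball local to $B(a,2^jR)$ based on $n_j$ observations. Then for each $a$ there is an $(R,\varepsilon)$-ball local to $B(a,2^JR)$ based on at most $C(\alpha,\varepsilon)\sum_jjn_j$ observations. If $\Theta_0=\Theta_1$, the same observations give an estimator with $E_\theta\|\hat\theta-\theta\|^4\le163R^4$ on $\Theta_0\cap B(a,2^JR)$.*

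*Proof.* We first amplify by a majority argument, as in Hsu and Sabato (2016). Take $k$ independent $(\rho,\alpha)$-balls. Report the first finite centre that has more than $k/3$ of the finite centres within distance $2\rho$, and report $\infty$ if there is none.

If at most $k/3$ centres are finite and farther than $\rho$ from $\theta$, then any finite output is within $3\rho$ of $\theta$. If more than $k/3$ centres are within $\rho$ of $\theta$, then the output is finite. By Hoeffding's inequality we obtain a $(3\rho,\exp\{-2k(1/3-\alpha)^2\})$-ball.

At level $j$, at most $C(\alpha,\varepsilon)j$ repetitions thus give a $(2^{j-1}R,\varepsilon32^{-j})$-ball. Run the levels $j=J,\dots,1$ on fresh observations, each local to the ball produced by the previous one, and stop if $\infty$ is returned. Both errors are at most $2\varepsilon\sum_j32^{-j}\le\varepsilon$.

For the last assertion, replace an output $\infty$ by the current centre, and project every output onto the current ball. The first failure occurs at level $j$ with probability at most $2\cdot32^{-j}$, and the final error is then at most $3\cdot2^jR$. The fourth moment is therefore at most $R^4(1+162\sum_j2^{-j})\le163R^4$. ∎

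*Proof of Lemma 3.* Let $c$ be the constant of Lemma 2 for $\varepsilon=1/200$ and $\gamma=1/3$. Put $t_0=h\max(20,c^{-1/2})$ and $R=r/4$. If $C_0$ is large, then $t_0\le\min(c,R)$. Also $nt_0^2\ge1/c$.

For every centre $a$, Lemma 2 gives an estimator in $\mathsf S$ on $\Theta_0\cap B(a,t_0)$. It uses at most $2n$ observations, and has squared radius $3t_0^2/400$ and confidence $0.99$. By scaling, for $t\in[t_0,c]$ there is an estimator in $\mathsf S$ on $\Theta_0\cap B(a,t)$ with squared radius $3t^2/400$, based on $n_t=\lceil2nt_0^2/t^2\rceil$ observations.

Since $n_tt^2\ge1/c$, we can apply Lemma 2 again. In each experiment we obtain an estimator on $\Theta_0\cap B(a,t)$ with radius $t/6$ and confidence $0.99$, based on at most $Cnh^2/t^2$ observations.

For $c<t\le2M$, put $\lambda=c/t$. Multiply the $Y_i$, or the $W_i$, by $\lambda$ and add independent Gaussian noise of variance $1-\lambda^2$. This produces data with parameter $\lambda\theta\in\Theta_0\cap B(\lambda a,c)$. The previous conclusion therefore extends to these $t$, with $C$ depending also on $M$.

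If $M\le R$, take $\hat\theta=0$. Otherwise apply Lemma 7 with $\Theta_1=\Theta_0$, starting from $a=0$, with the least $J$ such that $2^JR\ge M$. This uses at most $Cnh^2R^{-2}\sum_jj4^{-j}$ observations, and $163R^4\le r^4$. ∎

*Proof of Lemma 6.* Fix $\alpha<\alpha'<\alpha''<1/3$ and put $t_0=24h$. The hypothesis on $h$ implies $n\ge c_1^{-4}$, so $n$ is large when $c_1$ is small. For small $c_1$, Lemma 4 shows that $\mathsf S$ has a $(t_0/12,\alpha')$-ball local to every $B(a,t_0)$, with precision $n$. By scaling, for every $t\ge t_0$ and every $a$,
$$\mathsf S\text{ has a }(t/12,\alpha')\text{-ball local to }B(a,t)\text{, with precision }nt_0^2/t^2. \tag{15}$$

*The experiment $\mathsf S$.* One observation locates $\theta$ within distance $\sqrt{4p/\varepsilon}$, with probability at least $1-\varepsilon/4$. Starting from this ball, apply Lemma 7 with $R=r$ and error $\varepsilon/2$, using (15). The total precision is at most $1+Cnh^2/r^2$, whatever the number of levels.

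*The experiment $\mathsf R$.* Put $s=Kn^{-1/4}$. We choose $K$ large, depending on $\varepsilon$ and $\kappa$, and then $c_1$ small. In particular $4s\le1$.

The given ball yields an estimator with radius $h$ and confidence $1/3$ on $\Theta_0$. Lemma 3 with $r=n^{-1/4}$ gives an estimator $a$ such that $P_\theta(\|a-\theta\|>s)\le K^{-4}$ on $\Theta_0$. It uses at most $C_0c_1^2n\le\varepsilon n/2$ observations. Next apply Lemma 5, with $\eta=1$, to $\lfloor\varepsilon n/2\rfloor$ further observations. Its errors are at most $C\kappa/(\varepsilon K^4)$. For large $K$, reporting $a$ when the test accepts gives a $(2s,\varepsilon/4)$-ball for $(\Theta_0,\Theta_1)$.

For $t\in[t_0,4s]$, put $n_t=\lceil nt_0^2/t^2\rceil\le2nt_0^2/t^2$. Then
$$n_tt^4\le32\,nt_0^2s^2\le Cc_1^2K^2.$$
For small $c_1$, Lemma 4 therefore turns (15) into a $(t/6,\alpha'')$-ball in $\mathsf R$ based on $n_t$ observations. If the first stage returned a finite $a$, finish with Lemma 7, taking $R=r$, error $\varepsilon/2$, and $J$ such that $2s\le2^Jr<4s$. This last stage uses at most $Cnh^2/r^2$ observations. ∎

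#### 3.4.5. Proof of Corollary 1 and Proposition 1

*Proof of Corollary 1.* Put $\varphi_n^2=k_1\log(1+\sqrt p/k_1)/n$. We use three known facts about $\mathsf S$.

1. The minimax risk over $B_0(k_0)$ is of order $k_0\log(ep/k_0)/n$, and it is $(2+o(1))k_0\log(p/k_0)/n$ when $k_0=o(p)$ [Donoho et al. (1992), Su and Candès (2016)]. The lower bounds use vectors whose squared norm is of this order, so they also apply to $\Theta_0$.
2. The separation radius for testing $\theta=0$ against $B_0(k_1)$ is at least of order $\varphi_n$ [Baraud (2002)].
3. The norm of a $2k_1$-sparse vector can be estimated with mean squared error $O(\varphi_n^2)$ [Collier, Comminges and Tsybakov (2017)].

The second fact gives $s_n\gtrsim\varphi_n$, and we proved above that $s_n\gtrsim e_n$. For the converse, compute a $k_0$-sparse rate-optimal estimator $a$ from half of the data, and estimate $\|\theta-a\|$ from the other half. Report $a$ if this estimate is at most $C(e_n+\varphi_n)$. Thus $s_n\asymp e_n+\varphi_n$, and Theorem 1(A) and (C) apply. ∎

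*Proof of Proposition 1.* Let $X$ be uniform on a family $\mathcal X\subset\{-1,1\}^p$ of size $O(p^2)$ under which the coordinates are four-wise independent signs [Alon, Babai and Itai (1986)]. Condition 1 holds with $\kappa=3$.

Let $\theta\sim N(0,I_p/(np))$. Then $n\|\theta\|^2\to1$ in probability, so conditioning the prior on $B(0,2n^{-1/2})$ changes Bayes risks by $o(1)$. The actions are the vectors $b=\sum_{i\le n}\sigma_ix_i$ with $\sigma_i=\pm1$ and $x_i\in\mathcal X$. The loss is $1\{b^T\theta\le0\}$.

In $\mathsf R$, take $b=\sum_i\operatorname{sign}(Y_i)X_i$. Given $\theta$, the variable $b^T\theta$ is a sum of $n$ i.i.d. terms. They have mean $\sqrt{2/\pi}\,\|\theta\|^2+O(\|\theta\|^4)$, second moment $\|\theta\|^2$ and fourth moment at most $3\|\theta\|^4$. By Lyapunov's theorem the risk tends to $\Phi(-\sqrt{2/\pi})<1/4$, where $\Phi$ is the standard normal distribution function.

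In $\mathsf S$, with $\bar W$ the sample mean, the posterior is $N(\bar W/(p+1),\,I_p/(n(p+1)))$. The posterior loss of an action $b\ne0$ is
$$\Phi\Big(-\frac{\sqrt n\,b^T\bar W}{\sqrt{p+1}\,\|b\|}\Big).$$
Marginally $\sqrt n\,\bar W\sim N(0,(1+1/p)I_p)$, and there are at most $(2|\mathcal X|)^n$ actions. The argument of $\Phi$ is therefore $O_P(\sqrt{(n\log p)/p})=o_P(1)$, uniformly in $b$. The Bayes risk tends to $1/2$. ∎
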